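\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ord}{ord}

\title[The canonical region and existence of antiflips]{The canonical region and the existence of anticanonical models for smoothings of cyclic quotient singularities}
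\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hacking, Tevelev and Urz\'ua asked which smoothings of a cyclic quotient surface singularity $Y$ have an anticanonical model. For smoothings of an extremal P-resolution to which the toric boundary lifts, the model was known when it is terminal and, by work of Stern, when the two axial multiplicities agree. We compute it in the whole canonical region, using the greedy basis of a rank two cluster algebra. We then decide, for every $Y$ and every component of its deformation space, whether all smoothings in the component have an anticanonical model. They do if and only if the corresponding P-resolution $X^+$ satisfies $H^1(X^+,-K_{X^+})=0$ or $Y=\frac14(1,1)$. Every other component contains a family of smoothings $\Y_s$, $s\in\C^*$, in which the model exists exactly when $s$ is a root of unity.
\end{abstract}

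\maketitle

\section{Introduction}

We work over $\C$. Canonical rings of smooth projective varieties are finitely generated \cite{BCHM}, so canonical models exist. There is no such theorem for the anticanonical divisor, and section rings can fail to be finitely generated already on rational surfaces \cite{Za}. This paper is about a local form of the problem.

Let $Q\in Y$ be the cyclic quotient singularity $\frac1\Delta(1,\Omega)$, where $0<\Omega<\Delta$ are coprime. Let $\Y$ be the total space of a smoothing of $Y$ over a disc with coordinate $t$. In general $K_\Y$ is not $\Q$-Cartier. The \emph{anticanonical model}, or \emph{antiflip}, of $\Y$ is
$$\X^-=\Proj_\Y\bigoplus_{n\ge0}\OO(-nK_\Y),$$
provided that this algebra is finitely generated. Hacking, Tevelev and Urz\'ua ask for which smoothings it exists \cite[Question 1.3]{HTU}.

By \cite[Theorem 3.9]{KSB}, the components of the versal deformation space of $Y$ are indexed by P-resolutions $X^+\to Y$. These are the partial resolutions with T-singularities and relatively ample canonical class. A smoothing $\Y$ lies in the component of $X^+$ if it is the blow-down of a $\Q$-Gorenstein smoothing $\X^+$ of $X^+$. The surface $X^+$ is toric, and we write $B\in|-K_{X^+}|$ for its boundary. We say that \emph{the boundary lifts} if, for some toric structure, $B$ is the restriction of a divisor $\D\in|-K_{\X^+}|$.

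A P-resolution is \emph{extremal} if $B$ is a chain $L_1+C^+ +L_2$ and its nodes $L_i\cap C^+$ are Wahl singularities $\frac1{m_i^2}(1,m_ia_i-1)$ of $X^+$. Here $1\le a_i\le m_i$, and smooth points are allowed, with $m_i=a_i=1$. Let $-c$ be the self-intersection of $C^+$ on the minimal resolution, and put
$$\delta=cm_1m_2-m_1a_2-m_2a_1,\qquad \Phi(i,j)=\delta ij-i^2-j^2.$$
If the boundary lifts, the orders $\alpha_1,\alpha_2$ to which $\D$ smooths the two nodes are the \emph{axial multiplicities}. By \cite[Corollary 3.23]{HTU}, a terminal antiflip exists if and only if the boundary lifts and $\Phi(\alpha)<0$. It is then computed by Mori's algorithm \cite{M02}. In the \emph{canonical region}
$$\mathcal R=\{\alpha\in\Z_{>0}^2 : \Phi(\alpha)\ge0\}$$
the antiflip still exists and has canonical singularities \cite[Remark 3.25]{HTU}. Stern \cite{St} computed it for $\alpha_1=\alpha_2$ by toric methods. The region is empty for $\delta=1$ and is the diagonal for $\delta=2$. For $\delta\ge3$ we know of no earlier description off the diagonal. Our first theorem treats the whole region.

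Let $\delta\ge3$ and $\alpha\in\mathcal R$. Write $\alpha_i=g\beta_i$ with $g=\gcd(\alpha_1,\alpha_2)$, and put
$$F=m_1\beta_1+m_2\beta_2,\qquad \lambda=a_1\beta_1+(cm_2-a_2)\beta_2,\qquad \rho=r'm_2+r''(cm_2-a_2),$$
where $r',r''$ are integers with $r'm_1+r''a_1=1$. Consider the plane cone
$$\tau=\Cone(e_1,e_2),\qquad e_1=(-\beta_2,\ \delta\beta_2-\beta_1),\quad e_2=(\delta\beta_1-\beta_2,\ -\beta_1).$$
For $n\in\Z^2$ let $x^n=x_1^{n_1}x_2^{n_2}$, $\nu(n)=\max(0,\alpha_1n_1,\alpha_2n_2)$ and
\begin{equation}\label{theta}
\theta_n=x^{-n}\sum_{p,q\ge0}c_n(p,q)\,(z^{m_2}x_1^\delta)^p\,(z^{m_1}x_2^\delta)^q\;t^{\nu(n)-\alpha_2p-\alpha_1q}.
\end{equation}
The integers $c_n(p,q)$ are the greedy coefficients of Lee, Li and Zelevinsky, given by the recursion \eqref{rec} below. Put $w=\theta_{(\beta_2,\beta_1)}$. The group $\Gamma=\{\gamma_1^{m_1}=\gamma_2^{m_2}\}\subset\Gm^2$ acts on $x_i$ by $\gamma_i$, on $z$ by the character $\chi=\gamma_1^{a_1}\gamma_2^{a_2-cm_2}$, and trivially on $t$.

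\begin{theorem}\label{region}
Let $\X^+$ be a $\Q$-Gorenstein smoothing of an extremal P-resolution with $\delta\ge3$. Suppose that the boundary lifts, with axial multiplicities $\alpha\in\mathcal R$. Then $R=\bigoplus_{n\in\Z^2}\C[z,t]\,\theta_n$ is a finitely generated algebra, and there are analytic isomorphisms of germs $\Y\simeq\Spec R^\Gamma$ and
$$\X^+\simeq\big(\Spec R\setminus(x_1=x_2=0)\big)/\Gamma,\qquad \X^-\simeq\big(\Spec R\setminus(z=w=0)\big)/\Gamma .$$
The exceptional locus of $\X^-\to\Y$ is a curve $C^-\simeq\PP^1$. The charts $W_1=(z\ne0)$ and $W_2=(w\neq0)$ of $\X^-$ are as follows.
\begin{enumerate}
\item $W_1=\Spec A/\mu_\delta$, with weights $(\rho,1,0)$ on $(x_1,x_2,t)$. The ring $A=R/(z-1)$ depends only on $\delta$ and $\alpha$. It is generated by $t$, $w$ and the $\theta_n$ which reduce modulo $t$ to a monomial $x^u$, where $u$ runs over the elements of the Hilbert basis of $\tau$ other than $e_1,e_2$.
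\item At the point $C^-\cap(z=0)$ we have
$$W_2\simeq (UV=t^g)\subset\A^3_{U,V,z}/\tfrac1F(1,-1,\lambda)\times\A^1_t .$$
Along $C^-\cap W_1\cap W_2$ the transversal singularity is $A_{g\gcd(F,\lambda)-1}$.
\end{enumerate}
\end{theorem}

\begin{example}\label{1k}
If $\alpha=(1,k)$ with $1\le k<\delta$, then $t=x_1y_1-x_2^\delta$ on
$$W_1=(x_2w=y_1^k+x_1^{\delta-k})\subset\A^4_{x_1,x_2,y_1,w}/\tfrac1\delta(\rho,1,-\rho,-k\rho-1).$$
For $k=1$ we can eliminate $y_1$. This gives the singularities $\frac1\delta(\rho,1,-\rho-1)$ and $\frac1F(1,-1,\lambda)$ of \cite[Theorem 1.1]{St}. The other diagonal cases are obtained from this one by the base change $t\mapsto t^g$.
\end{example}

Next we describe the special fiber $X^-$ of $\X^-$. Let $\eta_i$ be the monomial on $Y$ which restricts to a coordinate on $L_i$. For $\{i,j\}=\{1,2\}$ put
$F_i=(\delta\beta_i-\beta_j)(\delta m_i+m_j)-m_i\beta_i$.

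\begin{theorem}\label{fiber}
In Theorem \ref{region}, the normalization $X^\nu$ of $X^-$ is the toric blow-up of $Y$ with two exceptional curves $C_1$ and $C_2$, along which $(\eta_1,\eta_2)$ vanish to orders proportional to $(F,F_2)$ and $(F_1,F)$. The surface $X^-$ is obtained by gluing $C_1$ to $C_2$. It has normal crossings along $C^-$, except possibly at two points.
\begin{enumerate}
\item The points $L_1\cap C_1$ and $L_2\cap C_2$ are identified to the orbifold normal crossing point $(UV=0)\subset\A^3/\frac1F(1,-1,\lambda)$.
\item The image of $C_1\cap C_2$ is the quotient by $\mu_\delta$ of a degenerate cusp. This cusp is the cyclic quotient singularity $\Spec\C[\tau\cap\Z^2]$, of order $\delta\Phi(\beta)$, with its two boundary lines identified.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{St} the transversal type is given as $A_{\delta-1}$. It should be replaced by the type in Theorem \ref{region}(2). For instance, for $Y=\frac15(1,1)$ the charts $\frac13(1,1,1)$ and $\frac12(1,1,1)$ found in \cite{St} have isolated singularities.
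\end{remark}

We now drop the assumptions that $X^+$ is extremal and that the boundary lifts. One might hope that an antiflip always exists. We determine exactly the components where this is true. Put $h=\dim H^1(X^+,\OO(-K_{X^+}))$.

\begin{theorem}\label{exist}
Let $X^+$ be any P-resolution of a cyclic quotient singularity $Y$.
\begin{enumerate}
\item If $h=0$ or $Y=\frac14(1,1)$, then every smoothing in the component of $X^+$ has an anticanonical model.
\item In all other cases this component contains an algebraic family of weighted homogeneous smoothings $\Y_s$, $s\in\C^*$, such that $\Y_s$ has an anticanonical model if and only if $s$ is a root of unity.
\end{enumerate}
\end{theorem}

The number $h$ is a count of lattice points (Lemma \ref{count}). For an extremal P-resolution it is $c-3$ plus the number of singular points. So the hypothesis that the boundary lifts, which is left implicit in \cite{St}, cannot be dropped even for existence.

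\begin{corollary}\label{mult}
All smoothings of $Y$ have an anticanonical model if and only if $Y$ has multiplicity at most $3$ or $Y=\frac14(1,1)$.
\end{corollary}

\begin{example}\label{quintic}
For $s\in\C^*$, the $2\times2$ minors of
$$\begin{pmatrix} z_0&z_1&z_2&z_3&z_4\\ z_1+t^9&z_2-st^8&z_3+s^2t^7&z_4-(s^3+1)t^6&z_5\end{pmatrix}$$
define a smoothing of $\frac15(1,1)$. It has an anticanonical model if and only if $s$ is a root of unity.
\end{example}

Thus having an antiflip is not a constructible condition, which limits the form that an answer to \cite[Question 1.3]{HTU} can take. We do not decide existence for each individual smoothing in case (2), and we do not compute the models for non-extremal P-resolutions.

Several ideas come from earlier work. The interpretation of Mori's algorithm by cluster mutations is from \cite{HTU}, and graded rings of terminal flips were studied in \cite{BR}. The passage from an anticanonical divisor to an antiflip in Theorem \ref{exist}(1) is standard; compare \cite[Remark 3.25]{HTU} and the anti-P-resolutions of \cite{AEHK}. For part (2) we use Pinkham's compactification \cite{Pi}, degeneration by a valuation as in \cite{An}, and the non-torsion line bundle of Zariski's example \cite{Za}. Related failures of finite generation, for valuations centered at the node of a plane cubic, appear in \cite[Section 6]{LXZ}.

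\section{Construction of the antiflip in the canonical region}

\subsection{Equations of the flip}\label{eqs}

Let
$$W=(x_1y_1=z^{m_1}x_2^\delta+u_1,\quad x_2y_2=z^{m_2}x_1^\delta+u_2),\qquad W^0=W\setminus(x_1=x_2=0),$$
and let $\Gamma$ act on $y_i$ by $\gamma_i^{-1}$. The family $W^0/\Gamma\to\A^2_{u_1,u_2}$, with the anticanonical divisor $(z=0)$, is the versal $\Q$-Gorenstein deformation of the pair $(X^+,B)$; see \cite[Section 3]{HTU} and \cite[Section 2.2]{St}. Indeed, $u_1$ and $u_2$ are the versal parameters at the nodes of $B$, and the trivial bundle $T_{X^+}(-\log B)$ has no higher cohomology.

Our smoothing is given by $u_i=t^{\alpha_i}\cdot(\text{unit})$. Rescaling $x_i$ and $y_i$ by units of $\C\{t\}$, we may assume that $u_i=t^{\alpha_i}$. From now on $W^0$ denotes this pullback, so $\X^+=W^0/\Gamma$. We \emph{define}
$$R=H^0(W^0,\OO)\subset\Lambda=\C[x_1^{\pm1},x_2^{\pm1},z,t],$$
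and show in Proposition \ref{basis} that this is the ring of Theorem \ref{region}. An element of $\Lambda$ lies in $R$ if and only if, for all $k>0$, the coefficient of $x_1^{-k}$ is divisible by $(z^{m_1}x_2^\delta+t^{\alpha_1})^k$ and that of $x_2^{-k}$ is divisible by $(z^{m_2}x_1^\delta+t^{\alpha_2})^k$. In particular
\begin{equation}\label{sat}
R=\Lambda\cap R[z^{-1},t^{-1}].
\end{equation}
Since $\X^+\to\Y$ is small, $H^0(\Y,-kK_\Y)$ is the eigenspace $R_{\chi^k}$.

\subsection{Overview of the greedy basis \cite{LLZ}}

Define $x_k$ for $k\in\Z$ by $x_{k-1}x_{k+1}=x_k^\delta+1$, and let $\mathcal A$ be the $\C$-algebra they generate. Put $c_n(0,0)=1$, and otherwise let $c_n(p,q)$ be the larger of
\begin{equation}\label{rec}
\begin{gathered}
\sum_{k=1}^p(-1)^{k-1}c_n(p-k,q)\binom{n_2-\delta q+k-1}{k},\\
\sum_{k=1}^q(-1)^{k-1}c_n(p,q-k)\binom{n_1-\delta p+k-1}{k}.
\end{gathered}
\end{equation}
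Here $\binom ak=0$ unless $0\le k\le a$. Put $x[n]=x^{-n}\sum c_n(p,q)x_1^{\delta p}x_2^{\delta q}$ and $[a]_+=\max(a,0)$. As $\delta\ge3$, the form $\Phi$ has no nontrivial integer zeros. We use the following facts from \cite[Section 1 and Proposition 4.1(6)]{LLZ}.
\begin{itemize}
\item[(G1)] $\mathcal A$ consists of the functions that are Laurent polynomials in each of the pairs $(x_0,x_1)$, $(x_1,x_2)$, $(x_2,x_3)$.
\item[(G2)] The $x[n]$ are finite sums and form a basis of $\mathcal A$. We have $c_n(p,0)=\binom{[n_2]_+}p$ and $c_n(0,q)=\binom{[n_1]_+}q$.
\item[(G3)] If $n\in\mathcal R$, the support of $c_n$ lies in the quadrilateral with vertices $(0,0)$, $(n_2,0)$, $(n_1/\delta,n_2/\delta)$, $(0,n_1)$.
\item[(G4)] If $n\notin\mathcal R$, then $x[n]=x_k^ix_{k+1}^j$ and $n=in^{(k)}+jn^{(k+1)}$ for some $k$ and $i,j\ge0$. Here $n^{(0)}=(0,1)$, $n^{(1)}=(-1,0)$, $n^{(2)}=(0,-1)$, $n^{(3)}=(1,0)$, and $n^{(k-1)}+n^{(k+1)}=\delta n^{(k)}$ for $k\ne1,2$.
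\end{itemize}

\subsection{Proof of Theorem \ref{region}}

Consider the unimodular maps
$$T_1(n)=(-n_1,\delta n_1-n_2),\qquad T_2(n)=(\delta n_2-n_1,-n_2),$$
and note that $T_i(\beta_2,\beta_1)=e_i$. We grade $\Lambda$ by
\begin{equation}\label{grading}
\deg x_1=\alpha_2,\quad \deg x_2=\alpha_1,\quad \deg z=0,\quad \deg t=\delta .
\end{equation}
Each $\theta_n$ is homogeneous, and has the same $\Gamma$-character as $x^{-n}$.

\begin{lemma}\label{initial}
We have $\theta_n\in\Lambda$ and $\theta_n\equiv t^{\nu(n)}x^{-n}$ modulo $z$. Modulo $t$,
$$\theta_n\equiv\begin{cases}
x^{-n}&\text{if } n_1,n_2\le0,\\
z^{m_1n_1}x^{T_1n}&\text{if }\alpha_1n_1>[\alpha_2n_2]_+,\\
z^{m_2n_2}x^{T_2n}&\text{if }\alpha_2n_2>[\alpha_1n_1]_+,\\
z^{m_1n_1}x^{T_1n}+z^{m_2n_2}x^{T_2n}&\text{if }\alpha_1n_1=\alpha_2n_2>0.
\end{cases}$$
\end{lemma}

\begin{proof}
By (G2), $c_n=1$ at $([n_2]_+,0)$ and at $(0,[n_1]_+)$. The larger of the values of $\alpha_2p+\alpha_1q$ at these points is $\nu(n)$. So it suffices to show that this function attains its maximum on the support of $c_n$ at no other point.

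If $n\in\mathcal R$, then $\Phi(n)>0$ says that $(n_1/\delta,n_2/\delta)$ is interior to the triangle with vertices $(0,0)$, $(n_2,0)$, $(0,n_1)$. The claim follows from (G3).

For the other case, define $d_1=\alpha_2$, $d_2=\alpha_1$ and $d_{k-1}+d_{k+1}=\delta d_k$. Then $\Phi(d_k,d_{k+1})=\Phi(\alpha)>0$ for all $k$, so all $d_k$ are positive. By induction in both directions, the top degree part of $x_k$ is a monomial $x^{\epsilon_k}$ of degree $d_k$, with $\epsilon_{k-1}+\epsilon_{k+1}=\delta\epsilon_k$. Comparing initial values gives $\epsilon_k=T_1n^{(k)}$ for $k\ge2$ and $\epsilon_k=T_2n^{(k)}$ for $k\le1$. Hence $x_k^ix_{k+1}^j$ has a single term of top degree. It has $(p,q)=(0,n_1)$, $(0,0)$ or $(n_2,0)$ according as $k\ge2$, $k=1$ or $k\le0$. Now apply (G4).
\end{proof}

The vectors $e_1,(0,1),(1,0),e_2$ have positive degree and divide $\tau$ into three cones. The first is the image of $\Cone((\beta_2,\beta_1),(0,-1))$ under $T_1$. The last is the image of $\Cone((-1,0),(\beta_2,\beta_1))$ under $T_2$. Let $\tilde R$ be the toric ring spanned by the monomials $x_1^ix_2^jz^k$ with exponents in
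$$\Sigma=\{(i,j,k) : (i,j)\in\tau,\ k\ge\max(0,-m_1i,-m_2j)\}.$$
In cyclic order, the extremal rays of $\Sigma$ correspond to
$$z,\qquad w_1=z^{m_1\beta_2}x^{e_1},\qquad x_2,\qquad x_1,\qquad w_2=z^{m_2\beta_1}x^{e_2}.$$
The monomials with $(i,j)$ interior to $\tau$ span an ideal $I\subset\tilde R$, and
$\tilde R/I=\C[z,w_1,w_2]/(w_1w_2)$. Let $\bar R\subset\tilde R$ be the preimage of $\C[z,w_1+w_2]$. Lemma \ref{initial} says that the reductions of the $\theta_n$ modulo $t$ form a $\C[z]$-basis of $\bar R$, and that $w$ reduces to $w_1+w_2$.

\begin{proposition}\label{basis}
The $\theta_n$ form a $\C[z,t]$-basis of $R$. The algebra $R$ is finitely generated, and $R/tR=\bar R$.
\end{proposition}

\begin{proof}
Extend scalars to $\C[z^{\pm1/\delta},t^{\pm1/\delta}]$ and pass to the variables $(z^{m_2}t^{-\alpha_2})^{1/\delta}x_1$ and $(z^{m_1}t^{-\alpha_1})^{1/\delta}x_2$. The divisibility conditions defining $R$ become the conditions (G1), and $\theta_n$ becomes a unit times $x[n]$. By (G2) and faithful flatness, the $\theta_n$ form a basis of $R[z^{-1},t^{-1}]$ over $\C[z^{\pm1},t^{\pm1}]$. They lie in $R$ by \eqref{sat}. Their reductions modulo $z$ are independent over $\C[t]$, and their reductions modulo $t$ are independent over $\C[z]$. So a linear combination that lies in $\Lambda$ has coefficients in $\C[z,t]$. This proves the first claim, and $R/tR=\bar R$ follows.

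Since $w_1+w_2$ and $w_1w_2$ lie in $\bar R$, the ring $\tilde R=\bar R[w_1]$ is finite over $\bar R$. So $\bar R$ is finitely generated, by the Artin--Tate lemma. The grading \eqref{grading} is nonnegative on $R$, because it is so on $\bar R$. By induction on the degree, $t$ and lifts of homogeneous generators of $\bar R$ generate $R$.
\end{proof}

Thus $\Spec\bar R$ is obtained from its normalization $\Spec\tilde R$ by gluing the planes $\Spec\C[z,w_i]$ to one plane $\Pi=\Spec\C[z,w]$. After inverting $w_1$, only two inequalities of $\Sigma$ remain: $k+m_1i\ge0$, and the one given by a primitive linear form in $(i,j)$. These two forms are part of a basis of the dual lattice, so $\tilde R[w_1^{-1}]$ is smooth. The same holds for $w_2$. Hence $\Spec\bar R$ has normal crossings along $\Pi\cap(w\neq0)$.

\begin{proof}[End of the proof of Theorem \ref{region}]
The ring $R/zR$ is spanned by the monomials $t^kx^{-n}$ with $k\ge\nu(n)$. Their exponents fill a simplicial cone, whose extremal rays correspond to $x_1$, $x_2$ and $w$. Under the subgroup $\{(\gamma^{m_2},\gamma^{m_1})\}\subset\Gamma$, the weights of $x_1,x_2,z,w$ are $m_2,m_1,-\delta,-F$. So every element of negative weight is nilpotent modulo $(z,w)$. Also, a power of $w$ lies in some $R_{\chi^k}$ with $k>0$. Therefore $\X^-=\Proj\bigoplus_{k\ge0} R_{\chi^k}$ is the union of
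$$W_1=\Spec R[z^{-1}]^\Gamma\quad\text{and}\quad W_2=\Spec R[w^{-1}]^\Gamma .$$
Put $C^-=(\Pi\setminus0)/\Gamma\simeq\PP^1$. We check in Section \ref{sfiber} that this is the exceptional locus.

(1) The character $\chi$ is surjective, and its kernel has order $\delta$. We have $m_1\rho\equiv m_2$ and $a_1\rho\equiv cm_2-a_2$ modulo $\delta$, so the kernel is $\{(\gamma^\rho,\gamma):\gamma\in\mu_\delta\}$. This gives $W_1=\Spec A/\mu_\delta$.

Let $f_0=x^{e_1},f_1,\dots,f_{l+1}=x^{e_2}$ be the monomials of the Hilbert basis of $\tau$, in order. Since $|\det(e_1,e_2)|=\delta\Phi(\beta)>1$, we have $l\ge1$. If $l=1$, then $e_1+e_2$ is divisible by $\delta\Phi(\beta)$. This is impossible, because $\beta_2i+\beta_1j$ takes the value $2\Phi(\beta)$ on $e_1+e_2$. So $l\ge2$.

Set $z=1$. The usual relations among the $f_i$ express $f_1f_{l+1}$ and $f_0f_l$ as products of at least two of $f_1,\dots,f_l$. Hence $f_0f_1\equiv wf_1$ and $f_{l+1}f_l\equiv wf_l$ modulo $I^2$, which is an ideal of $\C[\tau\cap\Z^2]$. Every monomial in $\tau$ has the form $f_i^af_{i+1}^b$. It follows that $w,f_1,\dots,f_l$ span $\mathfrak m/\mathfrak m^2$, where $\mathfrak m$ is the irrelevant ideal of the positively graded ring $A/tA$. So they generate $A/tA$, and (1) follows.

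(2) By \eqref{theta}, the ring $R$ for $\alpha$ is the base change under $t\mapsto t^g$ of the ring for $\beta$. So we first take $g=1$. Choose $n',n''\in\Z_{\ge0}^2$ with
$$\beta_2n_2'-\beta_1n_1'=1=\beta_1n_1''-\beta_2n_2'',$$
and put $U=\theta_{n'}$ and $V=\theta_{n''}$. The ring $(R/zR)[w^{-1}]$ is spanned by the $t^kx^{-n}$ on which $k-\beta_1n_1$ and $k-\beta_2n_2$ are nonnegative. These two forms take the values $(1,0)$ on $U$ and $(0,1)$ on $V$, and $w$ generates their common kernel. So this ring is $\C[U,V,w^{\pm1}]$. Hence the slice $(w=1)\subset\Spec R$ is smooth at the point $U=V=z=0$, with local coordinates $U,V,z$.

The chart $W_2$ is the quotient of the slice by the stabilizer of $w$. This stabilizer is $\{(\gamma^{\beta_1},\gamma^{-\beta_2}):\gamma\in\mu_F\}$, and it acts on $(U,V,z)$ with weights $(1,-1,\lambda)$. The plane $\Pi$ cuts the slice in the $z$-axis, and $(t=0)$ has normal crossings along this axis. By the equivariant Morse lemma with parameter $z$, we can change $U$ and $V$ so that $t=UV$. For general $g$ this becomes $UV=t^g$.

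Off the origin, the points of the $z$-axis have stabilizer $\mu_{\gcd(F,\lambda)}$, acting with weights $(1,-1,0)$. This gives the transversal type near $z=0$. It is constant on $C^-\cap W_1\cap W_2$, which is a single orbit of the $\Gm$-action \eqref{grading}.
\end{proof}

\begin{proof}[Proof of Example \ref{1k}]
Consecutive vectors among $e_1$, $(-1,\delta)$, $(0,1)$, $(1,0)$, $e_2$ form bases of $\Z^2$, so this list contains the Hilbert basis. Thus $A$ is generated by $x_1$, $x_2$, $y_1=\theta_{(1,0)}$, $w$ and $t=x_1y_1-x_2^\delta$. By (G2) and (G3), $w=x_1^{-k}x_2^{-1}((t+x_2^\delta)^k+x_1^\delta)$. This is the stated relation. It is irreducible and $\dim A=3$, so there are no others.
\end{proof}

\section{Special fiber of the antiflip}\label{sfiber}

\begin{proof}[Proof of Theorem \ref{fiber}]
Taking eigenspaces is exact, so Proposition \ref{basis} gives
$$X^-=\Proj\bigoplus_{k\ge0}\bar R_{\chi^k},\qquad X^\nu=\Proj\bigoplus_{k\ge0}\tilde R_{\chi^k}.$$
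The surface $X^\nu$ is toric and is covered by the three affine charts where $w_1$, $z$ or $w_2$ is nonzero. Its boundary is the chain $L_1+C_1+C_2+L_2$ given by the facets
$$(x_2,w_1),\quad (w_1,z),\quad (z,w_2),\quad (w_2,x_1)$$
of $\Sigma$. So $C_1$ and $C_2$ are its only compact curves. They are the quotients of the two planes that are glued to $\Pi$. Hence $X^-$ is obtained by gluing them, and their image $C^-$ is the exceptional locus.

On $t=0$ the exponents of $(x_1,x_2)$ in $\eta_1=y_1^{m_1}x_2^{m_2}$ and $\eta_2=y_2^{m_2}x_1^{m_1}$ are
$$(-m_1,\ \delta m_1+m_2)\quad\text{and}\quad(\delta m_2+m_1,\ -m_2).$$
The facets of $C_1$ and $C_2$ are defined by the forms $(\delta\beta_2-\beta_1)i+\beta_2j$ and $\beta_1i+(\delta\beta_1-\beta_2)j$. On these two exponents the forms take the values $(F,F_2)$ and $(F_1,F)$.

The local structure along $C^-\cap W_2$ follows from Theorem \ref{region}(2) by setting $t=0$. Finally, $X^-\cap W_1=\Spec(A/tA)/\mu_\delta$. The ring $A/tA=\bar R/(z-1)$ consists of the functions on $\Spec\C[\tau\cap\Z^2]$ whose restrictions to the two boundary lines agree under $x^{e_1}\leftrightarrow x^{e_2}$. This proves (2).
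\end{proof}

\section{Existence of the antiflip with $h=0$}

From now on $X^+$ is any P-resolution. Its fan has primitive generators
$$v_0=(0,1),\ v_1,\ \dots,\ v_r,\ v_{r+1}=(\Delta,-\Omega)$$
in clockwise order. Put $\sigma=\Cone(v_0,v_{r+1})$, and write $x^iy^j$ for the character with exponent $(i,j)$. Since $K_{X^+}$ is ample, the $v_i$ are the vertices of a convex chain inside the triangle with vertices $0,v_0,v_{r+1}$. In particular, the second coordinate of $v_i$ is $\le0$ for $i\ge1$.

Consider the broken line
$$\mathcal P=\{u : \min_i\langle u,v_i\rangle=1\}.$$
It has two unbounded edges. Its vertices $\omega_0,\dots,\omega_r$ are in counterclockwise order, and are defined by $\langle\omega_i,v_i\rangle=\langle\omega_i,v_{i+1}\rangle=1$. The cone of a T-singularity $\frac1{em^2}(1,ema-1)$ is spanned by a segment of lattice length $em$ at height $m$. So $v_{i+1}-v_i$ is divisible by the denominator of $\omega_i$.

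\begin{lemma}\label{count}
The number $h$ is the number of lattice points of $\mathcal P$ that lie on neither of the two closed unbounded edges.
\end{lemma}

\begin{proof}
By \cite[Theorem 9.1.3]{CLS}, the part of $H^1(X^+,\OO(B))$ of weight $-u$ is the reduced $H^0$ of the subchain $\{i:\langle u,v_i\rangle\ge2\}$. Suppose that this subchain is disconnected. A vector $v_j$ in a gap is a positive combination of vectors on both sides, so $\langle u,v_j\rangle=1$. By convexity, the differences $\langle u,v_{i+1}-v_i\rangle$ change sign at most once. Hence there are exactly two components, $u\in\mathcal P$, and $\langle u,v_0\rangle,\langle u,v_{r+1}\rangle\ge2$. The converse is clear.
\end{proof}

In the extremal case these lattice points are the $\Gamma$-invariant monomials $x_1^ix_2^jz$ with $i,j\ge1$. Invariance means $(i,j)=(km_1-a_1,(c-k)m_2-a_2)$ with $k\in\Z$. This gives the value of $h$ stated in the introduction.

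\begin{lemma}\label{lift}
If the boundary lifts, then $\Y$ has an anticanonical model.
\end{lemma}

\begin{proof}
The map $\X^+\to\Y$ is an isomorphism outside $Q$, since $K_{\X^+}$ is relatively ample and $\Y\setminus Q$ is smooth. The pair $(X^+,(1-\varepsilon)B)$ is klt for $0<\varepsilon\le1$. By inversion of adjunction \cite[Theorem 5.50]{KM}, $\X^+$ is klt and $(\X^+,X^++\D)$ is log canonical. So no log canonical center of $(\X^+,\D)$ lies in $X^+$.

The base locus of $|-K_{\X^+}|$ lies over $Q$, so a general member $\D'$ contains no such center. Hence $(\X^+,\D+b\D')$ is log canonical for a small rational $b>0$. For $0<\varepsilon\ll b$, the divisor $\Theta=(1-\varepsilon)(\D+b\D')$ is a klt boundary, and $K_{\X^+}+\Theta$ is $\Q$-linearly equivalent to a positive multiple of $-K_{\X^+}$. Relative log canonical algebras of klt pairs are finitely generated, by \cite{BCHM} and, for projective analytic morphisms, by \cite[Theorem 1.18]{Fu}. The lemma follows.
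\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}(1)]
We show that the boundary lifts. The sheaf $\OO(-K_{\X^+})$ is Cohen--Macaulay \cite[Corollary 5.25]{KM}, so it restricts to $\OO(-K_{X^+})$. If $h=0$, its first higher direct image on $\Y$ vanishes by Nakayama's lemma, and every section lifts.

The only P-resolution of $\frac14(1,1)$ with $h\ne0$ is the minimal resolution. Its versal deformation is the family of affine line bundles over $\PP^1$ with gluing
$$\xi'=\xi^{-1},\qquad \eta'=\xi^4\eta+b_3\xi^3+b_2\xi^2+b_1\xi .$$
As a representation of $SL_2$, the base $H^1(\PP^1,\OO(-4))$ is the space of binary quadratic forms, and $b_2$ is the mixed coefficient. A quadratic form over $\C\{t\}$ can be diagonalized by $SL_2(\C\{t\})$, so we may assume that $b_2=0$. We obtain the family of Section \ref{eqs} with $u_1=-b_3$ and $u_2=b_1$, and there $(z=0)$ lifts the boundary.
\end{proof}

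\section{Smoothings without an antiflip with $h\ge1$}

In this section $h\ge1$ and $Y\ne\frac14(1,1)$. We start from a graded smoothing to which the boundary lifts. We then keep its general fiber and change the filtration that degenerates this fiber to $Y$.

\subsection{A graded smoothing}

Grade the monomials by $\deg x^iy^j=i$. This grading is positive on $\OO(Y)$.

\begin{lemma}\label{graded}
There is a positively graded affine smoothing $\Y$ of $Y$ with $\deg t=1$, and an invariant prime divisor $\D\subset\Y$ cutting out the toric boundary of $Y$, with the following properties.
\begin{enumerate}
\item Away from $Q$, both $\Y$ and $\D$ are smooth over $\A^1_t$. The sheaf $\OO(K_\Y+\D+Y)$ has an invariant generator.
\item $H^0(\Y,-n\D)/tH^0(\Y,-n\D)=H^0(X^+,-nB)$ for all $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each toric chart of $X^+$ is $(\xi\eta=\zeta^{em})/\mu_m$, with $B=(\zeta=0)$. The monomial $\zeta^m$ has exponent $m\omega_i$, so it has positive degree. Deform the chart formally to
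$$\xi\eta=\zeta^{em}+t^N,\qquad N=\deg\zeta^{em},\qquad \D=(\zeta=0).$$
The chart meets its neighbors in $(\xi\ne0)$ and $(\eta\ne0)$. Eliminating $\eta$, respectively $\xi$, trivializes the deformation of the pair on these sets. Gluing the charts one after another gives a graded formal deformation of $(X^+,B)$. The forms $d\log\xi\wedge d\log\zeta=-d\log\eta\wedge d\log\zeta$ glue, after scaling by constants, to an invariant generator of the relative log canonical sheaf.

The sheaves $\OO(-n\D)$ are flat over the base and restrict to $\OO(-nB)$. Since $-B$ is nef, $H^1(X^+,-nB)=0$ for $n\ge0$ \cite[Theorem 9.2.3]{CLS}. So their homogeneous sections span a flat graded $\C[t]$-algebra lifting $\bigoplus_nH^0(X^+,-nB)$. It is finitely generated because all degrees are nonnegative. Its Proj with respect to $n$ is an algebraization $\X^+$. It is projective over the spectrum $\Y$ of the part with $n=0$, and $-\D$ is relatively ample.

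Every nonempty invariant closed subset of $\X^+$ meets the fiber over $Q$. So the local equations show that $\X^+$ and $\D$ are smooth over $\A^1$ away from the nodes of $B$, and that $\D$ is normal and connected. Thus $\D$ is irreducible. Since $\deg t=1$, its fibers over $t\ne0$ are irreducible too. They are not compact, because $B$ is not. A compact curve in a fiber $t\neq0$ of $\X^+$ would be negative on $\D$, hence contained in $\D$, so there is none. Therefore $\X^+\to\Y$ is an isomorphism outside $Q$, and the image of $\D$ satisfies (1) and (2).
\end{proof}

Let $S=\Proj\OO(\Y)$, and let $H$ and $D$ be the curves defined by $Y$ and $\D$. The surface $S$ has quotient singularities, $H$ is ample, and $S^\circ=S\setminus H$ is the fiber $t=1$. Contracting the generator in Lemma \ref{graded}(1) with the Euler vector field gives
$$K_S+H+D\sim0.$$
The curve $H$ is $\PP^1$ with coordinate $y$, and $S$ is smooth at the points of $H$ with $y\ne0,\infty$. By Lemma \ref{graded}(1), $D$ is smooth and $H+D$ is nodal, with nodes $y=0,\infty$. By adjunction $D$ is rational.

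\begin{proposition}\label{negative}
Let $1\le\Delta^*\le\Omega$ be the inverse of $\Delta$ modulo $\Omega$. Then
$$D^2=\frac{\Delta^*}{\Omega}-h<0 .$$
\end{proposition}

\begin{proof}
Complete the fan of $X^+$ by the ray $(-1,0)$, with divisor $\bar H$. Let $\bar B=\sum B_i$ be the closure of $B$. By Lemma \ref{graded}(2), $h^0(jH-nD)=h^0(j\bar H-n\bar B)$ for all $j$ and all $n\ge0$. Both divisors are ample for $j\gg n>0$. Comparing leading terms gives $D^2=\bar B^2$.

Put $\omega_{-1}=(0,1)$ and $\omega_{r+1}=(0,-1/\Omega)$. Then $\bar B\cdot B_i$ is the lattice length of the segment from $\omega_{i-1}$ to $\omega_i$ on the line $\langle\cdot,v_i\rangle=1$, counted positively in the clockwise direction.

For $0\le i\le r$, the shear $u\mapsto u-\langle u,v_{i+1}-v_i\rangle\omega_i$ is integral, because $X^+$ has T-singularities. It fixes $\omega_i$ and carries the line $\langle\cdot,v_i\rangle=1$ to the line $\langle\cdot,v_{i+1}\rangle=1$, preserving the clockwise direction. So $\mathcal P$ can be straightened by lattice automorphisms. In particular, consecutive lattice points of $\mathcal P$ are at distance $1$ along $\mathcal P$.

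A lattice point has all $\langle u,v_i\rangle\ge1$ if and only if it is interior to $\sigma^\vee$. So the innermost lattice points of the two unbounded edges are $u'=(1,1)$ and $u''=(\Delta^*,(\Delta\Delta^*-1)/\Omega)$. The signed length from $\omega_{-1}$ to $u'$ is $1$. From $u'$ to $u''$ along $\mathcal P$ it is $-(h+1)$, by Lemma \ref{count}. From $u''$ to $\omega_{r+1}$ it is $\Delta^*/\Omega$. Adding these gives the formula.

Since $h\ge1$, the value is negative unless $\Omega=1$ and $h=1$. In that case $X^+$ is the minimal resolution and $h=\Delta-3$, so $Y=\frac14(1,1)$, which we excluded.
\end{proof}

\subsection{Construction of the family}

Put
$$\kappa=-\frac{H\cdot D}{D^2}>0,\qquad L=H+\kappa D,\qquad d=L^2=L\cdot H>H^2,$$
so that $L\cdot D=0$. We identify $H\setminus D$ with $\C^*$ by $y$. The line bundles on the cycle $H+D$ of degree zero on both components form a group $\C^*$, in which $\OO(p-p')$ has class $p/p'$. Choose $n_0>0$ with $n_0L$ Cartier, and choose $p_0$ with $\OO(n_0L)|_{H+D}\simeq\OO(n_0d\,p_0)$. For $s\in\C^*$ put $p=sp_0$. Then
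\begin{equation}\label{torsion}
\OO(nL)|_{H+D}\simeq\OO(nd\,p)\ \text{ for some }n\in n_0\Z_{>0}\iff s\text{ is a root of unity}.
\end{equation}

For $f\in\C(S)^*$ let $\deg f=-\ord_Hf$. The \emph{leading form} of $f$ is the restriction of $t^{\deg f}f$ to $Y$. Let
$$\K=\bigoplus_{n\ge0}H^0(S^\circ,-nD)\,T^n .$$
By Lemma \ref{graded}(2), the leading forms of elements of $\K$ span the canonical algebra $\bigoplus H^0(X^+,-nB)T^n$ of $X^+$. This is the algebra of the finitely generated semigroup
$$\Xi=\{(n,i,j) : x^iy^{n+j}\in H^0(X^+,-nB)\}.$$
The second coordinates of $v_1,\dots,v_{r+1}$ are $\le0$. So for fixed $(n,i)$, the values of $j$ that occur form a finite interval starting at $0$, if there are any. It follows that the elements
\begin{equation}\label{moved}
x^iy^n(y-p)^jT^n,\qquad (n,i,j)\in\Xi,
\end{equation}
form another basis of the canonical algebra.

Fix generators of $\Xi$, and an integer $k>d$ which exceeds their coordinates $j$. Choose local coordinates $(\varphi,\psi)$ on $S$ at $p$ such that $H=(\varphi=0)$ and their leading forms are $x^{-1}$ and $y-p$. Let $\pi\colon\tilde S\to S$ be the weighted blow-up with exceptional curve $E$, where $\ord_E\varphi=k$ and $\ord_E\psi=1$. Put $\deg_Ef=-\ord_Ef$ and
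$$\K_s=\bigoplus_{n,l\ge0}\{f\in H^0(S^\circ,-nD) : \deg_Ef\le l\}\,t^lT^n .$$
Let $\Y_s$ be the spectrum of the part with $n=0$. Its open set $(t\ne0)$ is $S^\circ\times\Gm$. Let $\D_s$ be the closure of $(D\cap S^\circ)\times\Gm$.

\begin{lemma}\label{family}
The $\Y_s$ form an algebraic family of weighted homogeneous smoothings of $Y$ in the component of $X^+$, and $-K_{\Y_s}\sim\D_s$.
\end{lemma}

\begin{proof}
For each generator $\xi=(n,i,j)$ of $\Xi$, choose $f_\xi\in\K$ of degree $n$ in $T$ with leading form \eqref{moved}. Near $p$ we have
$$f_\xi=\varphi^{-i}\big((p+\psi)^n\psi^j+O(\varphi)\big)T^n .$$
As $k>j$, its term of lowest order along $E$ is $p^n\varphi^{-i}\psi^jT^n$. For any other $\xi\in\Xi$, write $\xi$ as a sum of generators and let $f_\xi$ be the corresponding product. The formulas for the leading form and for the lowest term are multiplicative, so they still hold. In particular $\deg_Ef_\xi=ki-j$, which is positive for $\xi\ne0$.

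The $f_\xi$ form a basis of $\K$, since their leading forms are a basis. Their lowest terms are distinct monomials, so they cannot cancel in a linear combination. Hence the elements $t^{\deg_Ef_\xi}f_\xi$ form a $\C[t]$-basis of $\K_s$. So $\K_s$ is finitely generated and $\K_s/t\K_s\simeq\C[\Xi]$.

Thus $\Y_s$ has special fiber $Y$ and general fiber $S^\circ$, and it is normal. Since $Y$ is a principal prime divisor and $K_{S^\circ}\sim-D$, we get $K_{\Y_s}\sim-\D_s$. The order of $ft^l$ along $Y$ is $l-\deg_Ef$, so $\K_s$ is the canonical algebra of $\Y_s$. Its Proj has $\Q$-Cartier canonical class \cite[Lemma 6.2]{KM} and special fiber $X^+$. So $\Y_s$ lies in the component of $X^+$.

Finally, lift the generators \eqref{moved} by a fixed linear splitting of the filtration of $\K$ by degree. Then the $f_\xi$ form a basis of $\K[p^{\pm1}]$ over $\C[p^{\pm1}]$, and the structure constants of $\K_s$ are regular functions of $s$.
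\end{proof}

\subsection{Proof of Theorem \ref{exist}(2)}

Let $\tilde H\subset\tilde S$ be the proper transform of $H$. We have
$$\pi^*H=\tilde H+kE,\qquad E^2=-\tfrac1k,\qquad \tilde H\cdot E=1,\qquad K_{\tilde S}+\tilde H+D\sim0 .$$
For rational $0<b\le d$ put
$$P_b=\pi^*L-bE=\tilde H+\kappa D+(k-b)E .$$
Its intersection numbers with $\tilde H$, $D$ and $E$ are $d-b$, $0$ and $b/k$. So $P_b$ is nef and big. By Kawamata--Viehweg vanishing, $H^1(\tilde S,nP_b-\tilde H-D)=0$ for sufficiently divisible $n>0$. Thus the restriction
\begin{equation}\label{onto}
H^0(\tilde S,nP_b)\longrightarrow H^0\big(H+D,\ \OO(nL)\otimes\OO(-nb\,p)\big)
\end{equation}
is surjective.

\begin{proposition}
If $s$ is not a root of unity, then $\Y_s$ has no anticanonical model.
\end{proposition}

\begin{proof}
Let $f$ be a nonconstant regular function on $S^\circ\setminus D$. Write $\operatorname{div}f=M-aH-a'D$, where $a=\deg f$ and $M>0$ contains neither $H$ nor $D$. Then
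$$(M\cdot H)_p\le M\cdot H+\kappa M\cdot D=M\cdot L=ad,$$
and $a>0$ since $H$ is ample. Suppose that equality holds. Then $M$ meets $H+D$ only at $p$. From $M\cdot D=0$ we get $a'=\kappa a$, so $M\sim aL$. This contradicts \eqref{torsion}. So the inequality is strict. The order of $\varphi^af$ along $E$ is at most $(M\cdot H)_p$, hence
\begin{equation}\label{strict}
\deg_Ef>(k-d)\deg f .
\end{equation}

Suppose that the anticanonical algebra of the germ $Q\in\Y_s$ is finitely generated. By faithful flatness, and since $\Y_s\setminus Q$ is smooth, $\bigoplus_{n\ge0}H^0(\Y_s,n\D_s)$ is finitely generated. So is its quotient
$$\bigcup_{n\ge0}H^0(\Y_s,n\D_s)=\bigoplus_l\{f\in\OO(S^\circ\setminus D) : \deg_Ef\le l\}\,t^l .$$
By \eqref{strict}, there is $0<b_0<d$ such that each of finitely many generators $ft^l$ satisfies $l\ge(k-b_0)\deg f$. This inequality is preserved by products and homogeneous sums. So $\deg_Ef\ge(k-b_0)\deg f$ for all nonzero $f\in\OO(S^\circ\setminus D)$.

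Now take a rational $b$ with $b_0<b<d$, and take $n$ large and divisible. The line bundle in \eqref{onto} has degree $n(d-b)\ge2$ on $H$. So it has a nonzero section that vanishes on $D$. A lift of this section is a function $f\in\OO(S^\circ\setminus D)$ with $\deg f=n$ and $\deg_Ef\le(k-b)n$. This is a contradiction.
\end{proof}

\begin{proposition}
If $s$ is a root of unity, then $\Y_s$ has an anticanonical model.
\end{proposition}

\begin{proof}
By \eqref{torsion} and \eqref{onto}, for some $n$ there is $M\in|nP_d|$ disjoint from $\tilde H+D$. It does not contain $E$, because $E$ meets $\tilde H$. Let $\mathcal M\subset\Y_s$ be the closure of $(M\cap S^\circ)\times\Gm$. Then $\mathcal M\sim n\kappa\D_s$. We claim that $\mathcal M\cap\D_s=\{Q\}$.

For $f\in\OO(S^\circ)$, the zero divisor of $f$ meets $H$ with total multiplicity $H^2\deg f$. As above, this gives $\deg_Ef\ge(k-H^2)\deg f$. So $\OO(\Y_s)$ is the section ring of
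$$G=E+\frac1{k-H^2}\tilde H .$$
We have $G\cdot\tilde H=0$ and $G\cdot E>0$. Every other curve meets $\tilde H+E$, so it is positive on $G$. A nef and big divisor with finitely generated section ring is semiample \cite[Theorem 2.3.15]{La}. So $G$ defines a birational morphism $\tilde S\to\Proj\OO(\Y_s)$ that contracts only $\tilde H$. The images of $M$ and $D$ are disjoint, and $\mathcal M$ and $\D_s$ are the cones over them. This proves the claim.

We finish as in Huneke's criterion \cite{Hu}. Let $\X^-\to\Y_s\times\PP^1$ be the normalized graph of the pencil spanned by $\mathcal M$ and $n\kappa\D_s$. The map $\X^-\to\Y_s$ is an isomorphism outside $Q$, and its fiber over $Q$ is finite over $\PP^1$, so it is small. The proper transform of $n\kappa\D_s$ is the pullback of a point of $\PP^1$. Hence $-K_{\X^-}$ is $\Q$-Cartier and relatively ample, and $\X^-$ is the anticanonical model \cite[Lemma 6.2]{KM}.
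\end{proof}

Together with Lemma \ref{family}, the two propositions prove Theorem \ref{exist}(2).

\begin{proof}[Proof of Corollary \ref{mult}]
Let $\Delta/\Omega=[b_1,\dots,b_l]$ be the Hirzebruch--Jung continued fraction. The multiplicity of $Y$ is $\mu=2+\sum(b_i-2)$. Consider the P-resolution obtained by contracting the $(-2)$-curves of the minimal resolution. The compact part of its broken line has integral endpoints and length $\sum(b_i-2)$. So $h=[\mu-3]_+$ by Lemma \ref{count}.

The vectors $v_i$ of this P-resolution are the vertices of the convex hull of the nonzero lattice points of $\sigma$. A lattice point counted for another P-resolution has minimum $1$ on this convex hull, so it is counted for this one as well. Hence $h\le[\mu-3]_+$ for every P-resolution. Now apply Theorem \ref{exist}.
\end{proof}

\begin{proof}[Proof of Example \ref{quintic}]
For $\Y$ we can take the family of Section \ref{eqs} with $m_i=a_i=1$, $c=5$ and $u_1=u_2=t$. Then $S^\circ$ is the affine line bundle with charts $(y,x)$ and $(y^{-1},\,y^5x-y^4+y)$. The curve $H$ is the section at infinity and $D=(xy=1)$. We have $H^2=5$, $H\cdot D=2$ and $D^2=-1$, so $d=9$. We may take $k=10$.

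The section $M=(x(1+y^3)=y^2)$ misses $D$ and meets $H$ transversally in the points $y^3=-1$. As $S$ is a Hirzebruch surface, intersecting with $H$ and $D$ shows that $L\sim3M$. So we can choose $n_0$ with $p_0=1$, and then $p=s$.

Put $\psi=y-s$. At $y=\infty$ we have
$$y^{-1}-y^{-4}=\psi^{-1}-s\psi^{-2}+s^2\psi^{-3}-(s^3+1)\psi^{-4}+O(\psi^{-5}).$$
Therefore the functions
\begin{gather*}
z_0=x,\qquad z_1=\psi z_0-1,\qquad z_2=\psi z_1+s,\\
z_3=\psi z_2-s^2,\qquad z_4=\psi z_3+s^3+1,\qquad z_5=\psi z_4
\end{gather*}
are regular on $S^\circ$. The leading form of $z_j$ is $x(y-s)^j$. By the proof of Lemma \ref{family}, $t$ and the $t^{10-j}z_j$ generate $\OO(\Y_s)$. They satisfy the stated minors. These generate all relations, since they do so modulo $t$.
\end{proof}

\end{document}
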